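\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\OP}{\mathcal O_{\mathbb P}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Universality of the Angelesco kernel for random matrices with independent entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the eigenvalues near zero of $Y^*AY$, where $Y$ is an $n\times(n+\nu)$ matrix with i.i.d.\ real or complex entries and $A$ is Hermitian, but not necessarily positive. No moments beyond the variance are assumed. Under a mild condition on $A$, which holds whenever $A$ is diagonal, we prove that the local limits do not depend on the distribution of the entries, and we determine all of them. When the positive and negative eigenvalues of $A^{-1}$ balance, the limit in the complex case is given by the Angelesco kernel of Deschout and Kuijlaars. This kernel therefore describes a universality class of random matrices. We represent the limit by a random operator, which also gives its real counterpart. As a further consequence we obtain universality of the Meijer G-kernels for products of independent matrices. The proof rests on the exchangeability of the matrix $(YY^*)^{-1}$.
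\end{abstract}

\section{Introduction and statement of results}

Multiple orthogonal polynomial ensembles \cite{Kui} have local limits beyond the sine, Airy and Bessel processes of classical random matrix theory. One such limit was found by Deschout and Kuijlaars \cite{DK} in an Angelesco ensemble, which has $n$ particles on each of the touching intervals $[a,0]$ and $[0,1]$. If $a=-1+\sqrt2\,\tau n^{-1/2}$ and the particles are multiplied by $\sqrt2\,n^{3/2}$, then the correlation kernel tends to the \emph{Angelesco kernel} $\mathbb K^{\rm Ang}_\beta(x,y;\tau)$. Here $\beta$ is the exponent of the weights at the origin. Other examples are the Meijer G-kernels, which Kuijlaars and Zhang \cite{KZ} obtained for products of complex Gaussian matrices.

These kernels are expected to be universal. In its strong form, universality asks that a limit be attained by matrices with independent entries, whatever their distribution. Such matrices have no determinantal structure, so Riemann--Hilbert methods do not apply to them. For the Bessel kernel the strong form was proved by Tao and Vu \cite{TV}, for entries with a finite moment of high order; see \cite{CL} for sparse matrices. For the Angelesco kernel there is a more basic question, since the ensemble in \cite{DK} came without a matrix model.

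In this paper we give such a model and prove the strong form of universality for it. We do the same for the Meijer G-kernels. In both cases finite variance is enough. To our knowledge these results are new also for bounded entries.

Let $\F$ be $\mathbb R$ or $\mathbb C$. We call an $\F$-valued random variable $\xi$ \emph{admissible} if
\begin{equation}
\E\xi=0,\qquad \E|\xi|^2=1,\qquad\text{and }\ \E\xi^2=0\ \text{ in case }\F=\mathbb C .
\end{equation}
Fix such a $\xi$ and an integer $\nu\ge0$. Let $Y$ be an $n\times(n+\nu)$ matrix of independent copies of $\xi$, and let $A_n$ be a deterministic invertible Hermitian $n\times n$ matrix over $\F$. We study the non-zero eigenvalues $x_j$ of $H_n=Y^*A_nY$ through the normalized characteristic polynomial
\begin{equation}\label{eq:Zn}
Z_n(z)=\prod_j\Big(1-\frac z{x_j}\Big).
\end{equation}
For diagonal $A_n$ this is the model of Marchenko and Pastur \cite{MP}: a sum of independent rank one matrices with real weights of either sign.

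There are two regimes. Write $YY^*=U\diag(\lambda_j)U^*$ with $\lambda_1\le\lambda_2\le\cdots$. The numbers $1/x_j$ are the eigenvalues of the matrix with entries $(\lambda_i\lambda_j)^{-1/2}(U^*A_n^{-1}U)_{ij}$. If the eigenvalues of $A_n$ are of order one, then the upper left corner of $U^*A_n^{-1}U$ should be close to $n^{-1}\tr A_n^{-1}$ times the identity. As long as this number stays away from zero we expect an ordinary hard edge, as in the complex Gaussian case with $A_n>0$ \cite{HHN}. If $\tr A_n^{-1}=\mathcal O(\sqrt n)$, then the leading term cancels. The eigenvalues are now decided by fluctuations of order $n^{-1/2}$ in the eigenvectors of $YY^*$, about which the limit of the $\lambda_j$ says nothing. For Wigner matrices with finite moments of all orders, fluctuations of this kind were shown to be Gaussian in \cite{CES}.

The main result covers both regimes. We absorb the scaling into $A_n$, write $|\cdot|$ for the Euclidean norm, and put $q=n^{-1/2}(1,\dots,1)^T$.

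\begin{theorem}\label{thm:main}
Let $\xi$ be admissible and put $B_n=A_n^{-1}$. Suppose that
\begin{equation}\label{eq:H1}
\det(I-zB_n)\to\varphi(z)\qquad\text{locally uniformly in }\mathbb C,
\end{equation}
and that for some $\varepsilon>0$ and all large $n$
\begin{equation}\label{eq:H2}
|B_nq|\le n^{-\varepsilon}.
\end{equation}
Then $Z_n$ converges in distribution, for the topology of locally uniform convergence, to a random entire function $Z_\varphi$ whose law depends only on $\varphi$, $\nu$ and $\F$. In particular, the non-zero eigenvalues of $H_n$ converge as a point process to the zeros of $Z_\varphi$.

Condition \eqref{eq:H2} can be omitted if $A_n$ is diagonal, or if $\xi$ and $-\xi$ have the same law.
\end{theorem}

Condition \eqref{eq:H1} does little more than fix the scale. Multiply an arbitrary $A_n$ by $|\tr A_n^{-1}|+\|A_n^{-1}\|_{\HS}$. Then $|\det(I-zB_n)|\le e^{|z|+|z|^2/2}$, so every subsequence has a further subsequence on which \eqref{eq:H1} holds, with a non-constant $\varphi$. The possible limits $\varphi$ belong to the Laguerre--P\'olya class \cite[Chapter VIII]{Lev}:
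\begin{equation}
\varphi(z)=e^{-\gamma_1z-\gamma_2z^2/2}\prod_j(1-b_jz)e^{b_jz},\qquad \gamma_1,b_j\in\mathbb R,\quad\gamma_2\ge0,\quad\sum_jb_j^2<\infty .
\end{equation}

We give two descriptions of the limit. For Gaussian $Y$ it is known \cite{For,RR} that $(n\lambda_j)_{j\ge1}$ converges in finite-dimensional distributions to a sequence $0<\Lambda_1\le\Lambda_2\le\cdots$. Up to a constant factor this is the real or complex Bessel process with parameter $\nu$. Let $G=(X+X^*)/\sqrt2$, where $X$ is an infinite matrix of standard Gaussians over $\F$. Thus $G$ is an infinite GOE or GUE matrix. Let $g_1,g_2,\dots$ be infinite standard Gaussian vectors over $\F$, and take all these objects independent. Define
\begin{equation}\label{eq:T}
S=\gamma_1I+\sqrt{\gamma_2}\,G+\sum_jb_j(g_jg_j^*-I),\qquad T=\Lambda^{-1/2}S\Lambda^{-1/2},
\end{equation}
where $\Lambda=\diag(\Lambda_j)$. The matrices $S$ are those in the classification of ergodic unitarily invariant measures by Olshanski and Vershik \cite{OV}.

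\begin{proposition}\label{prop:op}
Almost surely $T$ is a Hilbert--Schmidt operator on $\ell^2$. If $T^{(k)}$ is its upper left $k\times k$ corner, then the limit in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:Zphi}
Z_\varphi(z)=\lim_{k\to\infty}\det(I-zT^{(k)}).
\end{equation}
Its zeros are the reciprocals of the non-zero eigenvalues of $T$.
\end{proposition}

\begin{proposition}\label{prop:ker}
For $\F=\mathbb C$ the zeros of $Z_\varphi$ are a determinantal point process on $\mathbb R\setminus\{0\}$ with kernel
\begin{equation}\label{eq:K}
\mathbb K_\varphi(x,y)=\frac{\sgn(y)}{(2\pi i)^2}\oint_{t\in\Gamma}\oint_{s\in\widehat\Gamma}\frac{s^\nu}{t^\nu}\,\frac{e^t\varphi(x/t)}{e^s\varphi(y/s)}\,\frac{ds\,dt}{xs-yt}.
\end{equation}
Here $\widehat\Gamma$ is the counterclockwise circle with diameter $[0,d]$, where $d>|y|\max_j|b_j|$, and $\Gamma$ is a clockwise circle around $0$ of radius larger than $d|x/y|$.
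\end{proposition}

For $\varphi(z)=e^{\tau z-z^2/2}$, formula \eqref{eq:K} is the double integral for $\mathbb K^{\rm Ang}_\nu(x,y;\tau)$ in \cite[Proposition 1.3]{DK}. This gives the following result.

\begin{corollary}\label{cor:ang}
Let $\xi$ be admissible and $A=\diag(a_1,\dots,a_n)$, where the non-zero real numbers $a_j$ may depend on $n$. Put $r_n=(\sum_ja_j^{-2})^{1/2}$ and suppose that
\begin{equation}
\frac1{r_n}\max_j|a_j|^{-1}\to0,\qquad\frac1{r_n}\sum_ja_j^{-1}\to-\tau\in\mathbb R .
\end{equation}
Then the non-zero eigenvalues of $r_nY^*AY$ converge to the reciprocals of the non-zero eigenvalues of
\begin{equation}\label{eq:angop}
\Lambda^{-1/2}(G-\tau I)\Lambda^{-1/2}.
\end{equation}
For $\F=\mathbb C$ the limit is the determinantal process with the Angelesco kernel $\mathbb K^{\rm Ang}_\nu(x,y;\tau)$. The same holds for every Hermitian $A$ over $\F$ with these eigenvalues, provided that $\max_j|a_j|^{-1}\le n^{-\varepsilon}r_n$ for some $\varepsilon>0$.
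\end{corollary}

For example, let $Y$ have $2n$ rows and take $A=\diag(aI_n,I_n)$ with $a=-1+\sqrt2\,\tau n^{-1/2}$. Then $n^{-1}Y^*AY$ is a weighted difference of two sample covariance matrices. Its eigenvalues have to be multiplied by $\sqrt2\,n^{3/2}$, exactly as in \cite{DK}. The choice $A_n=nI$ in Theorem~\ref{thm:main} gives $\varphi(z)=e^{-z}$ and $T=\Lambda^{-1}$. This is the limit theorem of \cite{TV}, without its rate of convergence, but under finite variance alone.

Theorem~\ref{thm:main} can be iterated.

\begin{theorem}\label{thm:prod}
Fix integers $0=\nu_0\le\nu_1\le\dots\le\nu_m$. Let $Y_1,\dots,Y_m$ be independent, where $Y_l$ has size $(n+\nu_{l-1})\times(n+\nu_l)$ and i.i.d.\ admissible entries over $\F$, with a law that may depend on $l$. Assume \eqref{eq:H1} and \eqref{eq:H2}. Then the polynomial \eqref{eq:Zn} of
\[
(Y_1\cdots Y_m)^*A_n(Y_1\cdots Y_m)
\]
converges in distribution to a limit that does not depend on the laws of the entries.

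In particular, for $\F=\mathbb C$ the squared singular values of $Y_1\cdots Y_m$, multiplied by $n$, converge to the determinantal process with the Meijer G-kernel of \cite{KZ} with parameters $\nu_1,\dots,\nu_m$.
\end{theorem}

\begin{remark}
It is observed in \cite{DK} that on $(0,\infty)$ the Angelesco kernel has the same correlation functions as the critical kernel for non-intersecting squared Bessel paths \cite{KMW}. So for integer parameters the positive spectrum of \eqref{eq:angop} describes that process as well. The representation couples all values of $\tau$ monotonically. For $\F=\mathbb R$ it defines the real analogue of the Angelesco process, for which we do not have explicit correlation functions.
\end{remark}

\begin{remark}
We use in an essential way that the entries are identically distributed. We do not know whether \eqref{eq:H2} can be omitted when $A_n$ is not diagonal and $\xi$ is not symmetric.
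\end{remark}

The proof starts from an observation of Tao and Vu \cite{TV}: a fixed corner of $(YY^*)^{-1}$ depends on finitely many projections of rows of $Y$, to which the central limit theorem applies. We use this to couple a square root of the whole matrix $(YY^*)^{-1}$ with its Gaussian counterpart, up to a permutation of the rows. The error in the coupling is only $o(1)$, far larger than the fluctuations that we have to resolve. This does no harm, because $A_n$ may be conjugated by an independent random permutation, and the error is then subject to the same cancellation as the main term.

Section~\ref{sec:perm} contains this cancellation estimate. In Section~\ref{sec:comp} we state a technical proposition on $(YY^*)^{-1}$ and use it to compare with Gaussian matrices. That proposition is proved in Section~\ref{sec:tech}. Section~\ref{sec:gauss} treats the Gaussian case and proves Propositions~\ref{prop:op} and~\ref{prop:ker}.

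\section{Determinants and random permutations}\label{sec:perm}

Throughout, $c$ and $C$ are positive constants that do not depend on $n$. We write $X_n=\OP(a_n)$ if $X_n/a_n$ is tight.

\subsection{Continuity of the determinant}

For a square matrix $T$ put $\|T\|_\dagger=\|T\|_{\HS}+|\tr T|$. We have $\det(I-zT)=e^{-z\tr T}\det_2(I-zT)$, and the regularized determinant $\det_2$ is Lipschitz on bounded sets of Hilbert--Schmidt operators \cite[Theorem 9.2]{Sim}. Hence
\begin{equation}\label{eq:det}
\max_{|z|\le R}|\det(I-zT)-\det(I-zT')|\le C(R,K)\,\|T-T'\|_\dagger
\end{equation}
whenever $\|T\|_\dagger,\|T'\|_\dagger\le K$, with a constant independent of the size of the matrices.

By a \emph{test function} we mean a bounded function on the space of entire functions that is Lipschitz for the maximum norm on some disk. Test functions determine convergence in distribution.

\subsection{Conjugation by a random permutation}

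Let $P$ be a uniformly random $n\times n$ permutation matrix, $n\ge4$. Put $B_P=P^*BP$, so that $(B_P)_{ij}=B_{\pi(i)\pi(j)}$ for a random permutation $\pi$. Fix $0<\theta\le1$. For a matrix $F$ with rows $F_1,\dots,F_n$ and any number of columns, define the norms
\begin{equation}
\|F\|_4=\Big(\frac1n\sum_i|F_i|^4\Big)^{1/4},\qquad \|F\|_*=\|F\|_4+\theta^{1/2}|q^*F| .
\end{equation}
Note that $\|F\|_{\HS}^2\le n\|F\|_4^2$.

\begin{lemma}\label{lem:perm}
Let $B$ be Hermitian with $\|B\|_\dagger\le K$ and $|Bq|\le\theta$. Then
\[
\E\|F^*B_PF'\|_{\HS}^2\le C(K)\,\|F\|_*^2\,\|F'\|_*^2 .
\]
If $F$ and $F'$ have the same size, then the same bound holds for $\E|\tr F^*B_PF'|^2$.
\end{lemma}

\begin{proof}
Let $\Pi=I-qq^*$. For vectors $f,w$ we have the elementary identity
\begin{equation}\label{eq:lin}
\E|f^*P^*w|^2=|q^*f|^2|q^*w|^2+\frac{|\Pi f|^2|\Pi w|^2}{n-1}.
\end{equation}
Write $B=B'+wq^*+qw'^*$, where $B'=\Pi B\Pi$, $w=\Pi Bq$ and $w'=Bq$. Since $Pq=q$ and $|w|\le\theta$, we get from \eqref{eq:lin}
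\[
\E\|F^*P^*wq^*F'\|_{\HS}^2\le\theta^2\big(|q^*F|^2+2\|F\|_4^2\big)|q^*F'|^2\le2\|F\|_*^2\|F'\|_*^2 .
\]
The term $qw'^*$ is treated in the same way. These terms have rank one, so their traces are bounded by their norms.

The matrix $B'$ has zero row and column sums, and $\|B'\|_\dagger\le K+1$. We claim that for every matrix $D$ with zero row and column sums
\begin{equation}\label{eq:quad}
\E\Big|\sum_{i,j}B'_{\pi(i)\pi(j)}D_{ij}\Big|^2\le C\Big(\frac1n\sum_i|D_{ii}|^2+\frac{\|D\|_{\HS}^2}{n^2}\Big).
\end{equation}
For the terms with $i=j$ this follows from \eqref{eq:lin}, applied to the two diagonals.

For the other terms we expand the square, and group the quadruples $(i,j,k,l)$ with $i\ne j$ and $k\ne l$ according to which indices coincide. A pattern $\rho$ with $p$ distinct indices contributes
\[
\frac{S_\rho(B')S_\rho(D)}{n(n-1)\cdots(n-p+1)},\qquad\text{where }\ S_\rho(D)=\sum_{(i,j,k,l)\in\rho}D_{ij}\overline{D_{kl}} .
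\]
For $p=2$ we have $|S_\rho(D)|\le\|D\|_{\HS}^2$. For $p=3$ we use that the off-diagonal entries in row or column $i$ add up to $-D_{ii}$, which gives $|S_\rho(D)|\le2\|D\|_{\HS}^2$. The sum over all patterns is $|\tr D|^2$. So for $p=4$ we get $|S_\rho(D)|\le|\tr D|^2+10\|D\|_{\HS}^2\le(n+10)\|D\|_{\HS}^2$. The same bounds show that $|S_\rho(B')|\le C$ for every pattern. This proves \eqref{eq:quad}.

In $F^*B'_PF'$ we may replace $F,F'$ by $\Pi F,\Pi F'$, and $\|\Pi F\|_4\le2\|F\|_4$. Apply \eqref{eq:quad} with $D_{ij}=\overline{f_i}f'_j$, where $f$ and $f'$ are columns of $\Pi F$ and $\Pi F'$, and sum over all pairs of columns. For the trace, apply it once with $D_{ij}=(\Pi F')_j(\Pi F)_i^*$. In both cases the Cauchy--Schwarz inequality bounds the result by $C\|F\|_4^2\|F'\|_4^2$.
\end{proof}

For a test function $f$ and $B$ as in Lemma~\ref{lem:perm}, put
\begin{equation}\label{eq:Psi}
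\Psi(F)=\E f\big(\det(I-zB_PFF^*)\big),
\end{equation}
where the expectation is over $P$ only. This quantity does not change if we permute the rows of $F$ or append zero columns. When comparing two matrices we append zero columns as needed.

\begin{lemma}\label{lem:Psi}
For all $K',\eta>0$ there is $\delta>0$, depending only on $f,K,K',\eta$, such that $|\Psi(F)-\Psi(F')|\le\eta$ whenever $\|F\|_*,\|F'\|_*\le K'$ and $\|F-F'\|_*\le\delta$.
\end{lemma}

\begin{proof}
The two determinants are $\det(I-zT)$ and $\det(I-zT')$, with $T=F^*B_PF$ and $T'=F'^*B_PF'$. We have
\[
T-T'=(F-F')^*B_PF+F'^*B_P(F-F').
\]
By Lemma~\ref{lem:perm}, the $L^2$ norms of $\|T\|_\dagger$ and $\|T'\|_\dagger$ are at most $CK'^2$, and that of $\|T-T'\|_\dagger$ is at most $CK'\delta$. Now use Chebyshev's inequality and \eqref{eq:det}.
\end{proof}

\section{Comparison with Gaussian matrices}\label{sec:comp}

Put $W=YY^*$ and $M=W^{-1}$, with $M=I$ if $W$ is singular. Let $Y^+=Y^*M$. We use the letter $q$ for the constant unit vector in any dimension. A superscript $\circ$ refers to the case of standard Gaussian entries over $\F$. We need the following facts.

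\begin{proposition}\label{prop:tech}
Let $\xi$ be admissible. Then $W$ is invertible with probability tending to one, and the following hold.
\begin{itemize}
\item[\rm(a)] For every $p\ge1$ we have $\frac1n\sum_iM_{ii}^p=\OP(1)$. In particular, $\max_iM_{ii}=\OP(n^\delta)$ for every $\delta>0$.
\item[\rm(b)] For fixed $l$, the upper left $l\times l$ corner of $M$ converges in distribution to $(XX^*)^{-1}$, where $X$ is a standard Gaussian $l\times(l+\nu)$ matrix. The corner of $M^\circ$ has this law for all $n\ge l$.
\item[\rm(c)] Let $Q$ be the orthogonal projection onto $\ker Y$. For every $\delta>0$,
\[
q^*Mq+|q^*Y^+|^2+n|Qq|^2=\OP(n^\delta).
\]
\end{itemize}
\end{proposition}

We assume this proposition for the rest of the section.

\begin{proposition}\label{prop:comp}
Let $B_n$ be Hermitian matrices that satisfy \eqref{eq:H2} and have $\|B_n\|_\dagger$ bounded. Then for every test function $f$
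\[
\E f\big(\det(I-zB_nM)\big)-\E f\big(\det(I-zB_nM^\circ)\big)\to0 .
\]
The same holds jointly for finitely many such sequences $B_n$.
\end{proposition}

\begin{proof}
We treat one sequence. For several sequences one uses the same $P$ for all of them in \eqref{eq:Psi}, and nothing else changes.

Take $\theta=n^{-\varepsilon}$. Let $M=LL^*$ be the Cholesky factorization, with $L$ lower triangular. Since $PMP^*$ has the same law as $M$, the two expectations are $\E\Psi(L)$ and $\E\Psi(L^\circ)$. By Proposition~\ref{prop:tech},
\begin{equation}\label{eq:L}
\|L\|_4^4=\frac1n\sum_iM_{ii}^2=\OP(1),\qquad \theta|q^*L|^2=\theta\,q^*Mq\to0\ \text{ in probability}.
\end{equation}
The same is true for $L^\circ$, and for any matrix made of columns of $L$ or $L^\circ$.

Fix $k\ge4$ and let $L^{(k)}$ consist of the first $k$ columns of $L$. Denote its rows by $u_i\in\F^k$, and put $\rho_i=(M_{ii}-|u_i|^2)^{1/2}$. We study the random measure
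\[
\mu_n=\frac1n\sum_{i=1}^n\delta_{(u_i,\rho_i)} .
\]
For $i>k$, the pair $(u_i,\rho_i)$ is a fixed continuous function of the submatrix of $M$ with indices $1,\dots,k,i$. So these pairs are exchangeable. By Proposition~\ref{prop:tech}(b), their finite-dimensional distributions converge to those of an infinite exchangeable sequence that does not depend on $\xi$. It follows \cite[Proposition 7.20]{Ald} that $\mu_n$ converges in distribution, for the weak topology, to the de Finetti measure $\mu$ of that sequence. The sixth moment of $\mu_n$ is $\frac1n\sum_iM_{ii}^3=\OP(1)$. Therefore the convergence also holds for the Wasserstein metric $\mathcal W_4$. All this applies to $\mu_n^\circ$ as well, with the same limit $\mu$.

We draw two conclusions. First, by Skorokhod's theorem we can couple $\mu_n$ and $\mu_n^\circ$ so that $\mathcal W_4(\mu_n,\mu_n^\circ)\to0$ in probability. The distance between two uniform measures on $n$ points is attained by a matching. So after a permutation of the rows, $\|L^{(k)}-L^{\circ(k)}\|_4\to0$ in probability. By \eqref{eq:L} the same holds for $\|\cdot\|_*$, and Lemma~\ref{lem:Psi} gives
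\begin{equation}\label{eq:fixedk}
\E\Psi(L^{(k)})-\E\Psi(L^{\circ(k)})\to0 .
\end{equation}

Second, $\|L-L^{(k)}\|_4^4=\int\rho^4\,d\mu_n$ converges in distribution to $\int\rho^4\,d\mu$. By the Schur complement formula, the numbers $\rho_i^2$ with $i>k$ are the diagonal entries of the inverse of $W$ with its first $k$ rows and columns removed. In the Gaussian case $\rho_i^{-2}$ is thus the squared norm of a standard Gaussian vector in $\F^{k+\nu+1}$. Hence $\E\int\rho^4\,d\mu\le Ck^{-2}$. With \eqref{eq:L} and Lemma~\ref{lem:Psi} we obtain
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\big|\E\Psi(L)-\E\Psi(L^{(k)})\big|=0,
\]
and likewise for $L^\circ$. Together with \eqref{eq:fixedk} this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $W$ is invertible, then the $x_j$ are the eigenvalues of $A_nW$, so $Z_n(z)=\det(I-zB_nM)$. The first two derivatives at $0$ in \eqref{eq:H1} show that $\tr B_n$ and $\tr B_n^2$ converge. Hence $\|B_n\|_\dagger$ is bounded, and Proposition~\ref{prop:comp} reduces the theorem to Gaussian entries. That case is proved in Section~\ref{sec:op}. The statement on eigenvalues follows from Hurwitz's theorem.

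If $B_n$ is diagonal, then $|B_nq|=n^{-1/2}\|B_n\|_{\HS}$, so \eqref{eq:H2} holds. If $\xi$ is symmetric, then we may replace $B_n$ by $DB_nD$ for any diagonal matrix $D$ of signs. The average of $|DB_nDq|^2$ over all such $D$ is $n^{-1}\|B_n\|_{\HS}^2$, so \eqref{eq:H2} holds for a suitable $D$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ang}]
For $B_n=(r_nA)^{-1}$ we have $\tr B_n\to-\tau$, $\tr B_n^2=1$ and $\|B_n\|\to0$. Hence \eqref{eq:H1} holds with $\varphi(z)=e^{\tau z-z^2/2}$. In the non-diagonal case \eqref{eq:H2} follows from $\|B_n\|\le n^{-\varepsilon}$. Now apply Theorem~\ref{thm:main} and Propositions~\ref{prop:op} and~\ref{prop:ker}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prod}]
We add one factor at a time. Let $H^+$ denote the Moore--Penrose inverse. We say that a sequence of random Hermitian matrices $H$ of size $n+d$ is \emph{good} if the following two conditions hold.
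\begin{itemize}
\item[(i)] $\det(I-zH^+)$ converges in distribution to a random entire function $\varphi$.
\item[(ii)] For some $\varepsilon>0$, with probability tending to one, $H$ has rank $n$ and $|H^+q|+|N^*q|\le n^{-\varepsilon}$. Here the columns of $N$ are an orthonormal basis of $\ker H$.
\end{itemize}
The sequence $A_n$ is good, with $d=0$. Let $H$ be good, and let $Y$ be an independent $(n+d)\times(n+d')$ matrix with i.i.d.\ admissible entries, $d'\ge d$. We show that $H'=Y^*HY$ is good, and that its limit in (i) is, given $\varphi$, the function $Z_\varphi$ with $\nu=d'$. By induction this proves the first assertion. The second then follows by taking $A_n=nI$, since the complex Gaussian case is \cite[Theorem 5.3]{KZ}.

By Skorokhod's theorem and conditioning we may take $H$ and $\varphi$ deterministic. Put $B=H^+$ and, when $W$ is invertible,
\[
F=(Y^+)^*,\qquad J=F^*BF,\qquad \Xi=F^*N .
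\]
Then $FF^*=M$ and $H'JH'=H'$. The matrix $H'$ has rank $n$, and its kernel is the orthogonal sum of $\ker Y$ and the column space of $\Xi$. Let $Q_\Xi$ be the orthogonal projection onto that column space. Since $J$ vanishes on $\ker Y$, we have
\begin{equation}\label{eq:Hplus}
H'^+=(I-Q_\Xi)J(I-Q_\Xi).
\end{equation}

\emph{Property} (i). The determinant
\[
\det\big(I-z(B+\kappa NN^*)M\big)=\det(I-zJ-z\kappa\,\Xi\Xi^*)
\]
is a polynomial of degree $d$ in $\kappa$. By \eqref{eq:Hplus} its leading coefficient is
\[
\Delta(z)=(-z)^d\det(\Xi^*\Xi)\det(I-zH'^+).
\]
This is a fixed linear combination of the values at $\kappa=0,\dots,d$. So Proposition~\ref{prop:comp} compares $\Delta$ with its Gaussian version.

For Gaussian $Y$ we use unitary invariance. It shows that $\Xi^*\Xi=N^*M^\circ N$ is positive definite with a law independent of $n$. It also allows us to restrict $H$ to its range, so that $\det(I-zH'^+)$ converges to $Z_\varphi$ with $\nu=d'$ by Theorem~\ref{thm:main}. Hence $\Delta^\circ$ is tight, and in every subsequential limit the coefficient of $z^d$ is almost surely non-zero. Along the same subsequences $\Delta$ has the same limits. We conclude that for general $Y$ the function $\det(I-zH'^+)$ converges to $Z_\varphi$, and that
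\begin{equation}\label{eq:nondeg}
1/\det(\Xi^*\Xi)=\OP(1).
\end{equation}

\emph{Property} (ii). Replacing $Y$ by $PY$ does not change its law. It turns $J$ into $F^*B_PF$ and $\Xi\Xi^*$ into $F^*(NN^*)_PF$. Take $\theta=n^{-\varepsilon}$. As in \eqref{eq:L}, $\|F\|_*=\OP(1)$. The column $F'=Fq$ satisfies $|F'_i|^2\le M_{ii}$, and $|F'|^2=\OP(n^\delta)$ by Proposition~\ref{prop:tech}(c). Therefore
\[
\|F'\|_4^4=\OP(n^{-1+2\delta}),\qquad \theta|q^*F'|^2=\OP(n^{-\varepsilon+\delta}).
\]
So $\|F'\|_*=\OP(n^{-\varepsilon'})$ for some $\varepsilon'\in(0,1/4)$ that depends only on $\varepsilon$. Lemma~\ref{lem:perm}, applied to $B$ and to $NN^*$, gives
\[
\|J\|_{\HS}+\|\Xi\Xi^*\|_{\HS}=\OP(1),\qquad |Jq|+|\Xi\Xi^*q|=\OP(n^{-\varepsilon'}).
\]
With \eqref{eq:nondeg} we see that $\|(\Xi^*\Xi)^{-1}\|=\OP(1)$, and so $|Q_\Xi q|=\OP(n^{-\varepsilon'})$. The same bound follows for $|H'^+q|$ from \eqref{eq:Hplus}, and for the projection of $q$ onto $\ker Y$ from Proposition~\ref{prop:tech}(c). Thus (ii) holds for $H'$ with exponent $\varepsilon'/2$.
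\end{proof}

\section{Proof of Proposition~\ref{prop:tech}}\label{sec:tech}

In this section $y_i$ is the $i$th row of $Y$, and $Y_{(i)}$ is $Y$ with that row removed. We begin with a small ball estimate. The conditioning in its proof is taken from \cite{TVK}.

\begin{lemma}\label{lem:ball}
Let $y$ be a row vector of independent copies of $\xi$, and let $R$ be a Hermitian matrix with $0\le R\le I$. Then $\PP(yRy^*<1)\le Ce^{-c\tr R}$, where $c$ and $C$ depend only on $\xi$.
\end{lemma}

\begin{proof}
Choose $K$ so that $p=\PP(|\xi|\le K)>0$, and so that $\xi$ conditioned on $|\xi|\le K$ has variance $\sigma^2>0$. Let $\mathcal I$ be the set of coordinates of $y$ with modulus at most $K$, and put $V=\sum_{j\in\mathcal I}R_{jj}$. By the Chernoff bound, $V\ge\frac p2\tr R$ outside an event of probability at most $e^{-p\tr R/8}$.

Condition on $\mathcal I$ and on the coordinates outside $\mathcal I$. Then $h=(yRy^*)^{1/2}$ is a convex $1$-Lipschitz function of independent variables bounded by $K$, and $\E h^2\ge\sigma^2V$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} gives $\PP(|h-\E h|\ge t)\le Ce^{-ct^2/K^2}$. Hence $\E h\ge\sigma\sqrt V-CK$, and then $\PP(h<1)\le Ce^{-cV}$.
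\end{proof}

The next lemma takes the place of a local Marchenko--Pastur law.

\begin{lemma}\label{lem:res}
Let $Y$ be an $n\times m$ matrix of independent copies of $\xi$, where $|m-n|\le\kappa$ for a fixed $\kappa$. Put $g_i(t)=((YY^*+t)^{-1})_{ii}$. Then $\frac1n\sum_ig_i(1/n)^p=\OP(1)$ for every $p\ge1$.
\end{lemma}

\begin{proof}
For $t>0$ the Schur complement formula gives
\begin{equation}\label{eq:schur}
g_i(t)=\frac1{t+y_iR_i(t)y_i^*},\qquad R_i(t)=t\,(Y_{(i)}^*Y_{(i)}+t)^{-1}.
\end{equation}
Here $0<R_i\le I$, and $R_i$ is independent of $y_i$. Put $\mathcal N(t)=t\sum_ig_i(t)$. By interlacing, $|\tr R_i(t)-\mathcal N(t)|\le\kappa+1$.

We first bound $\mathcal N=\mathcal N(t)$ from below. The variable $V=\frac1n\sum_iy_iR_iy_i^*/\tr R_i$ has mean one. Jensen's inequality applied to \eqref{eq:schur} gives
\[
\frac{\mathcal N}{nt}\ge\frac1{t+V(\mathcal N+\kappa+1)} .
\]
If $\mathcal N\le\ell$ with $\kappa+1\le\ell\le n/2$, then this forces $V\ge nt/(4\ell^2)$. So for such $\ell$,
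\[
\PP(\mathcal N(t)\le\ell)\le\frac{4\ell^2}{nt}.
\]
Put $t_j=16^j/n$ and fix $j_0$ with $2^{j_0}\ge2\kappa+2$. Let $\mathcal G$ be the event that $\mathcal N(t_j)>2^j$ for all $j\ge j_0$ with $16^j\le n$. Then $\PP(\mathcal G^c)\le4^{2-j_0}$ for large $n$.

Suppose that $\mathcal G$ occurs and that $g_i(1/n)>16^j$ for some $j\ge j_0$. Since $g_i(1/n)\le n$, we have $16^j\le n$, and so $\tr R_i(t_j)\ge2^{j-1}$. Since $tg_i(t)$ is increasing, we also have $g_i(t_j)>1$, which means that $y_iR_i(t_j)y_i^*<1$. By Lemma~\ref{lem:ball},
\[
\PP\big(g_i(1/n)>16^j,\ \mathcal G\big)\le Ce^{-c2^j},\qquad j\ge j_0 .
\]
Thus $\E[g_i(1/n)^p;\mathcal G]\le C(p,j_0)$ for all $i$. As $j_0$ can be arbitrarily large, the lemma follows.
\end{proof}

We record a consequence. Fix $l\ge1$, let $Y'$ be $Y$ without its first $l$ rows, and let $Q'$ be the orthogonal projection onto $\ker Y'$. We have $Q'\le t(Y'^*Y'+t)^{-1}$ for all $t>0$. So Lemma~\ref{lem:res}, applied to $Y'^*$ with $p=2$, gives $\max_jQ'_{jj}=\OP(n^{-1/2})$. Let $N$ have $l+\nu$ orthonormal columns in $\ker Y'$, chosen as a measurable function of $Y'$. The rows of $N$ are then uniformly small. Lindeberg's theorem, applied conditionally on $Y'$, shows that
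\begin{equation}\label{eq:clt}
\begin{pmatrix}y_1\\ \vdots\\ y_l\end{pmatrix}N\ \longrightarrow\ X\qquad\text{in distribution},
\end{equation}
where $X$ is a standard Gaussian $l\times(l+\nu)$ matrix over $\F$. For $\F=\mathbb C$ this is where $\E\xi^2=0$ is used.

\begin{proof}[Proof of invertibility and of part {\rm(a)}]
We use the method of invertibility via distances \cite{RV}. Let $d_i$ be the distance from $y_i$ to the span of the other rows. For $0<\eta\le1/4$ put $\mathcal J=\{i: d_i^2\le\sqrt\eta\}$. With $l=1$ in \eqref{eq:clt} we have $d_1\ge|y_1N|$. Therefore
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\frac{\E\,\#\mathcal J}n=0 .
\]
Suppose that the smallest eigenvalue $\lambda_1$ of $W$ is at most $\eta/n$, and let $u$ be a unit eigenvector. Then
\[
|u_i|^2\le\frac2n\,g_i(1/n),\qquad |u_i|^2d_i^2\le|u^*Y|^2\le\frac\eta n .
\]
Using the first bound for $i\in\mathcal J$ and the second for $i\notin\mathcal J$, we find
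\[
1\le2\Big(\frac{\#\mathcal J}n\Big)^{1/2}\Big(\frac1n\sum_ig_i(1/n)^2\Big)^{1/2}+\sqrt\eta .
\]
By Lemma~\ref{lem:res}, the probability of this tends to zero as $n\to\infty$ and then $\eta\to0$. So $W$ is invertible with probability tending to one, and $1/(n\lambda_1)=\OP(1)$. (For real square matrices this bound is in \cite{RT}.) Since
\[
M\le\Big(1+\frac1{n\lambda_1}\Big)\Big(W+\frac1n\Big)^{-1},
\]
part (a) follows from Lemma~\ref{lem:res}.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
If $W$ is invertible, then $\ker Y'$ has dimension $l+\nu$, so $Q'=NN^*$. By the Schur complement formula, the inverse of the $l\times l$ corner of $M$ has entries $y_iNN^*y_j^*$. Now use \eqref{eq:clt}. For Gaussian $Y$, the left-hand side of \eqref{eq:clt} is exactly a standard Gaussian matrix.
\end{proof}

\begin{proof}[Proof of part {\rm(c)}]
Let $y$ be a row vector of independent copies of $\xi$. Take an orthogonal projection $R$ of rank $j$ and a unit vector $w$ in its range. Put $a=|yw|^2$ and $b=|yR|^2$, and let $a/b=0$ if $b=0$. We claim that for each $\delta\in(0,1)$
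\begin{equation}\label{eq:ab}
\E\frac ab\ge\frac{1-\delta}j\qquad\text{for }j\ge j_0(\delta),
\end{equation}
uniformly in $R$, $w$ and the dimension.

Write $\xi=\xi'+\xi''$ with both terms centered, $\xi'$ bounded and $\E|\xi''|^2$ small. Split $y=y'+y''$ accordingly. Then $y''w$ and $j^{-1/2}|y''R|$ are small in $L^2$. Moreover, $y'w$ has a bounded fourth moment, and $|y'R|^2$ has mean $j\,\E|\xi'|^2$ and variance $\mathcal O(j)$. It follows that, uniformly, $\E\min(a,K)\to1$ as $K\to\infty$ and $\E|b/j-1|\to0$ as $j\to\infty$. Since $1/b\ge2/j-b/j^2$, we have
\[
j\,\E\frac ab\ge\E\min(a,K)-K\,\E\Big|\frac bj-1\Big| ,
\]
and \eqref{eq:ab} follows.

Let $Q_k$ be the projection onto the common kernel of $y_1,\dots,y_k$. Put $D_k=|Q_kq|^2$ if these rows are linearly independent, and $D_k=0$ otherwise. If $D_k>0$, then $D_{k+1}\le D_k(1-a/b)$, where $y=y_{k+1}$, $R=Q_k$ and $w=Q_kq/|Q_kq|$. By \eqref{eq:ab},
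\[
\E D_{n-1}\le\prod_{j=\max(j_0,\nu+2)}^{n+\nu}\Big(1-\frac{1-\delta}j\Big)\le Cn^{-1+\delta}.
\]
Hence the projection $Q_{(i)}$ onto $\ker Y_{(i)}$ satisfies
\[
\E\big[|Q_{(i)}q|^2;\ W\text{ invertible}\big]\le Cn^{-1+\delta}\qquad\text{for every }i .
\]
Since $\ker Y\subset\ker Y_{(1)}$, this gives the bound for $|Qq|$. The $i$th column of $Y^+$ lies in $\ker Y_{(i)}$ and has squared norm $M_{ii}$. So by part (a),
\[
|q^*Y^+|^2\le\max_iM_{ii}\sum_i|Q_{(i)}q|^2=\OP(n^{2\delta}).
\]
Finally, let $Y_0$ be the square matrix formed by the first $n$ columns of $Y$. It is invertible with probability tending to one, and then $q^*Mq\le q^*(Y_0Y_0^*)^{-1}q=|q^*(Y_0^*)^{-1}|^2$. The previous bound, applied to $Y_0^*$, completes the proof.
\end{proof}

\section{Proof of Propositions~\ref{prop:op} and~\ref{prop:ker}}\label{sec:gauss}

In this section $Y$ is Gaussian, and $\varphi_n(z)=\det(I-zB_n)$.

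\subsection{The random operator}\label{sec:op}

We assume \eqref{eq:H1} and \eqref{eq:H2}, and show that $Z_n$ converges to \eqref{eq:Zphi}. This completes the proof of Theorem~\ref{thm:main} and proves Proposition~\ref{prop:op}.

Write $W=U\diag(\lambda_j)U^*$, where $U$ is Haar distributed and independent of the $\lambda_j$. Let $W'$ be $W$ without its first $k\ge2$ rows and columns. By interlacing, $\sum_{j>k}\lambda_j^{-1}\le\tr W'^{-1}$. Each diagonal entry of $W'^{-1}$ is the reciprocal of the squared norm of a standard Gaussian vector in $\F^{k+\nu+1}$. Hence
\begin{equation}\label{eq:tail}
\E\sum_{j>k}\frac1{n\lambda_j}\le\frac1{k-1}.
\end{equation}
By Fatou's lemma, $\sum_j\Lambda_j^{-1}<\infty$ almost surely. The entries of $S$ have uniformly bounded second moments and are independent of $\Lambda$. So $\|T\|_{\HS}<\infty$ and $\sum_j|T_{jj}|<\infty$ almost surely. The limit \eqref{eq:Zphi} therefore exists and equals $\exp(-z\sum_jT_{jj})\det_2(I-zT)$. Its zeros are as stated.

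Let $U_k$ consist of the first $k$ columns of $U$. It has the law of $X(X^*X)^{-1/2}$, where $X$ is a standard Gaussian $n\times k$ matrix, and $X^*X/n\to I$ in probability. For a Hermitian $k\times k$ matrix $\Theta$ over $\F$ with eigenvalues $\vartheta_1,\dots,\vartheta_k$, diagonalizing $B_n$ gives
\[
\E e^{i\tr(\Theta X^*B_nX)}=
\begin{cases}\prod_a\varphi_n(i\vartheta_a)^{-1}&\text{if }\F=\mathbb C,\\[2pt] \prod_a\varphi_n(2i\vartheta_a)^{-1/2}&\text{if }\F=\mathbb R .\end{cases}
\]
The same expression with $\varphi$ in place of $\varphi_n$ is the characteristic function of the $k\times k$ corner of $S$ in \eqref{eq:T}. So $nU_k^*B_nU_k$ converges in distribution to that corner.

Put $F=U\diag(\lambda_j^{-1/2})$, so that $FF^*=M$, and let $F^{(k)}$ consist of its first $k$ columns. Then $F^{(k)*}B_nF^{(k)}$ converges in distribution to $T^{(k)}$. Since $PU$ is again Haar distributed, we obtain for every test function $f$
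\[
\E\Psi(F^{(k)})\to\E f\big(\det(I-zT^{(k)})\big),\qquad \E\Psi(F)=\E f(Z_n).
\]
By Minkowski's inequality and the bound $\E|U_{ij}|^4\le3/n^2$,
\[
\E\big[\|F-F^{(k)}\|_4^4\,\big|\,\lambda_1,\dots,\lambda_n\big]\le3\Big(\sum_{j>k}\frac1{n\lambda_j}\Big)^2 .
\]
The estimates \eqref{eq:L} hold for $F$, as they involve only $M$. So by \eqref{eq:tail} and Lemma~\ref{lem:Psi}, $\E\Psi(F)-\E\Psi(F^{(k)})$ tends to zero as $n\to\infty$ and then $k\to\infty$. This gives $\E f(Z_n)\to\E f(Z_\varphi)$. \qed

\subsection{The double integral}

Let $\F=\mathbb C$. Since the law of $Z_\varphi$ depends only on $\varphi$, we may assume that $B_n$ is diagonal with distinct entries $\pi_1,\dots,\pi_n$. By a theorem of Forrester, Ipsen and Liu \cite[Theorem 1]{FIL}, the $n$ non-zero eigenvalues of $Y^*A_nY$ have a joint density proportional to
\begin{equation}\label{eq:dens}
\det\big[x_k^{j-1}\big]_{j,k=1}^n\,\det\big[w_j(x_k)\big]_{j,k=1}^n,\qquad
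w_j(x)=|\pi_j|^{\nu+1}|x|^\nu e^{-\pi_jx}\chi_{\{\pi_jx>0\}} .
\end{equation}
When the $\pi_j$ merge into one negative and one positive value, this becomes an Angelesco ensemble with Laguerre weights on the two half-lines. The computation of the kernel is similar to the one for $A_n>0$ in \cite{BBP}.

Let $\ell_j$ be the Lagrange polynomials for the nodes $a_j=1/\pi_j$, and define polynomials $p_j$ of degree less than $n$ by
\[
\ell_j(z)=\frac{\varphi_n(z)}{(z-a_j)\varphi_n'(a_j)},\qquad
p_j(x)=-\frac1{2\pi i}\oint_\Gamma t^{-\nu-1}e^t\,\ell_j(x/t)\,dt .
\]
The passage from $\ell_j$ to $p_j$ divides the coefficient of $z^r$ by $(\nu+r)!$. Since $\int x^rw_k(x)\,dx=(\nu+r)!\,a_k^r$, we get $\int p_jw_k\,dx=\ell_j(a_k)=\delta_{jk}$. So \eqref{eq:dens} is a biorthogonal ensemble \cite{Bor} with correlation kernel
\[
K_n(x,y)=\sum_jp_j(x)w_j(y).
\]

Consider \eqref{eq:K} with $\varphi_n$ in place of $\varphi$. By Hurwitz's theorem, $d>|y|\max_j|\pi_j|$ for large $n$. The integrand is regular at $s=0$, and its poles inside $\widehat\Gamma$ are the points $s=\pi_jy$ with $\pi_jy>0$. At such a point
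\[
\operatorname*{Res}_{s=\pi_jy}\ \frac{s^\nu e^{-s}\varphi_n(x/t)}{\varphi_n(y/s)(xs-yt)}=-\sgn(y)\,\frac{\ell_j(x/t)\,w_j(y)}t .
\]
Summing over $j$ and integrating over $t$, we find $K_n=\mathbb K_{\varphi_n}$.

On $\widehat\Gamma$ we have $\re(y/s)=y/d$. As the zeros of $\varphi_n$ are real, this implies $|\varphi_n(y/s)|\ge|\varphi_n(y/d)|$, and the right-hand side tends to $|\varphi(y/d)|>0$. So the integrands are uniformly bounded, and they converge uniformly away from $s=0$. Therefore $K_n\to\mathbb K_\varphi$, uniformly for $x,y$ in compact subsets of $\mathbb R\setminus\{0\}$. The eigenvalues thus converge on $\mathbb R\setminus\{0\}$ to the determinantal process with kernel $\mathbb K_\varphi$. They also converge to the zeros of $Z_\varphi$, and $Z_\varphi(0)=1$. This proves Proposition~\ref{prop:ker}. \qed

\end{document}
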